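\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Minimum energy theorems with a scalar field]{Minimum energy theorems for asymptotically AdS spin initial data sets with a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertog and Horowitz conjectured that, for gravity coupled to a scalar field with mixed boundary conditions at anti--de Sitter infinity, the least energy is attained by the static spherically symmetric soliton which minimizes an effective potential. We prove this for maximal spin initial data sets in all dimensions $n\geq3$, with no symmetry assumption and with inner boundaries allowed. The scalar potential is assumed to admit a superpotential and to satisfy a growth condition; the supergravity potential of the original conjecture does both. The proof is a Witten argument for a charged connection whose electric field is fictitious and depends on the spinor itself.
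\end{abstract}

\maketitle

\section{Introduction}

Witten's proof of the positive energy theorem \cite{Wi} compares an initial data set with a background carrying parallel spinors. When the cosmological constant is negative, their role is taken by the imaginary Killing spinors of hyperbolic space \cite{Wa,CH}. Boucher \cite{Bo} and Townsend \cite{To} extended the method to scalar fields whose potential derives from a superpotential, even though such fields may violate the dominant energy condition. In all these results the ground state is a background with special spinors.

This is no longer so when the mass of the scalar field lies slightly above the Breitenlohner--Freedman bound \cite{BF}. The field then behaves like $\alpha r^{-\Delta}+\beta r^{\Delta-n}$ at infinity, and every function $W$ defines a boundary condition $\beta=W'(\alpha)$. These theories are known as \emph{designer gravity}. Hertog and Horowitz \cite{HH} showed that their static spherically symmetric solitons correspond to the critical points of an effective potential $\mathcal V(\alpha)$. They conjectured that, if $\mathcal V$ has a global minimum, then the energy is bounded below and the corresponding soliton has the least energy among all solutions.

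Lower bounds were obtained by spinorial methods by Hertog--Hollands \cite{HHo}, Amsel--Marolf \cite{AM} and Amsel--Hertog--Hollands--Marolf \cite{AHHM}. Faulkner, Horowitz and Roberts \cite{FHR} improved them by optimizing the superpotential. None of these bounds is attained by a non-trivial soliton. To our knowledge, the identification of the ground state has remained open outside spherical symmetry; for recent numerical evidence in $2+1$ dimensions, see \cite{DSS}.

In this paper we prove the sharp bound for maximal spin initial data sets. Theorem \ref{T1} bounds the energy from below by the integral of $\mathcal V(\alpha)$ over the sphere at infinity. Theorem \ref{T2} shows that equality is attained by solitons, and the conjecture follows for such data (Corollary \ref{C1}). Theorem \ref{T1} is deduced from an inequality on compact manifolds with boundary (see Theorem \ref{T3}).

Our starting point is Raulot's proof of the mass--charge inequality for asymptotically AdS data \cite{Ra}. He adds electric terms to the imaginary Killing connection on a Dirac bundle with a chirality operator $\gamma$, so that the charge couples to the function $f=\<\gamma\psi,\psi\>$. We use this connection although there is no Maxwell field. For a suitable Killing spinor on hyperbolic space, $f/|\psi|^2$ is a decreasing function of the distance to a point, so this quotient can stand in for a radial coordinate on a manifold without symmetry. We therefore let the electric field and the Killing number depend on the spinor. The zeroth order term of the Schr\"odinger--Lichnerowicz formula then becomes the Hamilton--Jacobi operator of the spherically symmetric problem. The Dirac equation becomes nonlinear, but it is odd, and we solve it with the Borsuk--Ulam theorem.

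The link between superpotentials and Hamilton--Jacobi theory is well known, see for instance \cite{Pa}, and modified Killing spinor equations for curved domain walls appear in \cite{FNSS}. Spectral boundary conditions of the kind we use go back to \cite{He,HMR} and are also employed in \cite{Ra}.

Two limitations should be pointed out. First, unlike the non-sharp bounds quoted above, our argument does not apply to slices with arbitrary second fundamental form. It covers every solution which contains a maximal spin slice with the asymptotics described below. Second, we do not prove that the solitons are the only minimizers.

\section{Definitions and statement of the results}

\subsection{Asymptotically AdS initial data sets with a scalar field}

We fix $n\geq3$, units in which $8\pi G=1$, and an exponent
\[
\frac{n-2}{2}<\Delta<\frac n2 .
\]
The potential $V:\R\to\R$ is smooth. As in \cite{AHHM,FHR}, we assume throughout that it admits a \emph{superpotential}. By this we mean a $C^2$ function $P:\R\to[1,\infty)$, with locally H\"older second derivative, such that
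\begin{equation}\label{super}
2V=(n-1)^2P'^2-n(n-1)P^2,\qquad P(0)=1,\qquad P''(0)=\frac{\Delta}{n-1}.
\end{equation}
Then $V''(0)=-\Delta(n-\Delta)$, and the above range of $\Delta$ is the open mass window in which mixed boundary conditions are allowed. The example considered in \cite{HH} is
\begin{equation}\label{example}
n=3,\qquad \Delta=1,\qquad V=-2-\cosh(\sqrt2\,\phi),\qquad P=\cosh(\phi/\sqrt2).
\end{equation}

On a maximal slice $(M^n,g)$ of a solution of the Einstein--scalar equations, the Hamiltonian constraint implies
\begin{equation}\label{EC}
R_g\geq|d\phi|^2+2V(\phi).
\end{equation}
This remains true if other matter with non-negative energy density is present, and it is the only consequence of the field equations that we use.

We call a smooth triple $(M^n,g,\phi)$ \emph{admissible} if it satisfies \eqref{EC} and the following conditions. The manifold $M$ is connected and spin, and it is the union of a compact set and an end $(r_0,\infty)\times\Sp$. Its boundary is either empty or has mean curvature $H\leq0$ for the normal pointing into $M$. Finally, let $\check h$ be the round metric and $H_r$ the mean curvature of $S_r=\{r\}\times\Sp$ for the normal pointing to infinity. We require that, as $r\to\infty$,
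\begin{gather}
r^{-2}g|_{S_r}=\check h+O(r^{-\tau})\ \text{ in }C^1(\Sp),\quad\text{for some }\tau>n-2,\label{A1}\\
r^\Delta\phi\to\alpha,\qquad r^n\Big((n-1)\sqrt{r^{-2}+P(\phi)^2}-H_r\Big)\to\mu,\label{A2}
\end{gather}
where the last two limits are uniform on $\Sp$. The functions $\alpha$ and $\mu$ need not be constant.

\subsection{The energy}

For $W\in C^1(\R)$, the \emph{energy} of an admissible triple is
\[
E_W:=\int_{\Sp}\big(\mu+(n-2\Delta)W(\alpha)\big)\,d\sigma_{\check h}.
\]
This is the usual energy of designer gravity \cite{HH,AHHM}, written in Brown--York form with $P$ as counterterm. For instance, in the case \eqref{example}, if
\[
g=\Big(r^2+1+\frac{\alpha^2}2-\frac{M_0}r+\cdots\Big)^{-1}dr^2+r^2\check h,\qquad\phi=\frac\alpha r+\frac\beta{r^2}+\cdots
\]
with constant coefficients, then $E_W=4\pi\big(M_0+\alpha\beta+W(\alpha)\big)$. In this notation, the bounds of \cite{HHo,AM,AHHM,FHR} read $\int_{\Sp}\mu\geq0$ for suitable choices of $P$.

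\subsection{The spherically symmetric problem}

We write $r=e^t$ and $q=e^{-t}$, and a dot denotes $d/dt$. For the metric $u^{-1}dt^2+r^2\check h$, the spheres have mean curvature $(n-1)\sqrt u$. With the scalar field $\phi=\varphi(t)$, equality in \eqref{EC} is the linear equation
\begin{equation}\label{ode}
\dot u+\Big(n+\frac{\dot\varphi^2}{n-1}\Big)u=U(t,\varphi),\qquad U(t,\phi):=(n-2)q^2-\frac{2V(\phi)}{n-1}.
\end{equation}
A \emph{profile} is a bounded function $\varphi\in H^1_{loc}$ defined on $\R$ or on some interval $(-\infty,T]$. The unique solution of \eqref{ode} with $r^nu\to0$ as $t\to-\infty$ is
\[
u_\varphi(t)=\int_{-\infty}^t\exp\Big(-\int_s^t\big(n+\tfrac{\dot\varphi^2}{n-1}\big)\Big)\,U(s,\varphi(s))\,ds ;
\]
compare \cite{HHM}. We impose no sign on $u_\varphi$ at this stage. Set $m_\varphi:=r^n\big(q^2+P(\varphi)^2-u_\varphi\big)$ and
\begin{align*}
\En(a)&:=\frac{n-1}2\inf\Big\{\limsup_{t\to\infty}m_\varphi\ :\ \varphi\text{ a profile on }\R,\ r^\Delta\varphi\to a\Big\},\\
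u_*(T,\phi)&:=\max\Big\{e^{-2T},\ \sup\big\{u_\varphi(T):\varphi\text{ a profile},\ \varphi(T)=\phi\big\}\Big\}.
\end{align*}
We also write $h_*(q,\phi):=\sqrt{u_*(-\log q,\phi)}$. We shall see that $\En$ is continuous, with $\En(0)=0$ and $\En(a)>0$ for $a\neq0$. The \emph{effective potential} is
\[
\mathcal V:=\En+(n-2\Delta)W .
\]

A \emph{soliton} is a smooth profile with $u=u_\varphi>0$ such that
\begin{equation}\label{KG}
u\ddot\varphi+U\dot\varphi=V'(\varphi),\qquad\dot\varphi=O(r^2)\ \text{ as }r\to0 .
\end{equation}
These are the usual equations for a static spherically symmetric solution with a regular centre. Its lapse is $\lambda r\sqrt u$, where $\dot\lambda/\lambda=\dot\varphi^2/(n-1)$. The second asymptotic coefficient $\beta$ is defined by
\begin{equation}\label{beta}
z:=\dot\varphi+(n-1)\frac{P'(\varphi)}{P(\varphi)},\qquad\lim_{t\to\infty}r^{n-\Delta}z=-(n-2\Delta)\beta .
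\end{equation}
In the case \eqref{example}, it is the coefficient of $r^{-2}$ in $\varphi$.

\subsection{Minimum energy theorems}

Our main inequality holds whatever the boundary condition.

\begin{theorem}\label{T1}
Every admissible triple $(M^n,g,\phi)$, $n\geq3$, satisfies
\[
\int_{\Sp}\mu\,d\sigma_{\check h}\geq\int_{\Sp}\En(\alpha)\,d\sigma_{\check h}.
\]
Consequently $E_W\geq\int_{\Sp}\mathcal V(\alpha)\,d\sigma_{\check h}$ for every $W$.
\end{theorem}

To prevent minimizing profiles from becoming singular at the centre, we use the following condition, in which $c:=2/\sqrt{n-1}$.
\begin{itemize}
\item[(H)] There is $L_0>0$ such that, on each of the two half-lines $\pm\phi\geq L_0$, either $\pm V'\geq0$ everywhere or $0\leq\mp V'\leq-cV$ everywhere.
\end{itemize}
It holds for \eqref{example}, and for every potential which is eventually non-decreasing in $|\phi|$.

\begin{theorem}\label{T2}
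Assume {\rm(H)}. For every $a\in\R$ there is a soliton which defines an admissible triple on $\R^n$ with $\alpha=a$ and $\mu=\En(a)$. If $a$ is a minimum point of $\mathcal V$, this soliton satisfies $\beta=W'(a)$.
\end{theorem}

Thus $\En(a)$ is the least value of $\mu$ among the solitons with $\alpha=a$. When the solitons are labelled by $\alpha$, as in \cite{HH}, the function $\mathcal V$ is the effective potential of that paper. The two theorems give the conjecture for maximal spin data.

\begin{corollary}\label{C1}
Assume {\rm(H)} and suppose that $\mathcal V$ has a global minimum at $a$. Then a static spherically symmetric soliton with $\alpha=a$ and $\beta=W'(a)$ minimizes $E_W$ among all admissible triples. Its energy is $\operatorname{Vol}(\Sp)\,\mathcal V(a)$.
\end{corollary}

The inequality behind Theorem \ref{T1} is quasi-local. It compares an arbitrary spin fill-in with the spherically symmetric ones.

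\begin{theorem}\label{T3}
Let $(\Omega^n,g,\phi)$ be compact, connected and spin, and assume \eqref{EC}. Write $\partial\Omega=\Sigma\sqcup\Sigma_0$ with $\Sigma\neq\emptyset$, and assume that the mean curvature $H$ for the outward normal is non-negative on $\Sigma_0$. If $\frac{n-1}2q>0$ is the absolute value of an eigenvalue of the Dirac operator of $\Sigma$, then
\[
\inf_\Sigma\big(H-(n-1)h_*(q,\phi)\big)\leq0 .
\]
\end{theorem}

For comparison, with $V\equiv-n(n-1)/2$ one finds $h_*=\sqrt{1+q^2}$, and the statement becomes the eigenvalue estimate of Hijazi--Montiel--Rold\'an \cite{HMR}.

\section{The Schr\"odinger--Lichnerowicz formula with a fictitious charge}

\subsection{Preliminaries on spinors}

We use the Dirac bundle $\mathcal S$ of \cite[Section 3.1]{Ra}. It is the spinor bundle if $n$ is even. If $n$ is odd, it is the sum of two copies of the spinor bundle with opposite Clifford multiplications. In both cases there is a parallel Hermitian involution $\gamma$ which anticommutes with the skew-Hermitian Clifford multiplication $c(v)$. We denote by $\<\,,\>$ the real part of the Hermitian product, by $D$ the Dirac operator and by $\{e_j\}$ a local orthonormal frame. For $\mathcal W(v):=\<\nabla_v\psi+c(v)D\psi,\psi\>$, the Schr\"odinger--Lichnerowicz formula reads
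\begin{equation}\label{SL}
\dv\mathcal W=|\nabla\psi|^2-|D\psi|^2+\tfrac14R_g|\psi|^2 .
\end{equation}
On a boundary with outward unit normal $\nu$, one has
\begin{equation}\label{bdry}
\mathcal W(\nu)=-\<\D\psi,\psi\>-\tfrac12H|\psi|^2 .
\end{equation}
Here $\D$ is the self-adjoint boundary Dirac operator. It commutes with $\gamma$ and anticommutes with $c(\nu)$. On the two eigenbundles of $\gamma$ it is identified with the intrinsic Dirac operator of the boundary and with its negative.

To a spinor $\psi$ we associate
\[
N=|\psi|^2,\qquad f=\<\gamma\psi,\psi\>,\qquad X=\sum_j\<ic(e_j)\psi,\psi\>e_j .
\]
The operators $\gamma,ic(e_1),\dots,ic(e_n)$ are anticommuting Hermitian involutions, so $f^2+|X|^2\leq N^2$. Hence, for $\psi\neq0$, the point $(y,\sigma):=(|X|/N,f/N)$ lies in the half-disc $\mathbb D:=\{y\geq0,\ y^2+\sigma^2\leq1\}$. We put $\xi:=X/|X|$, and we let $\xi$ be any unit vector if $X=0$.

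\subsection{The modified connection}

Let $I$ be a compact interval containing the values of $\phi$. Let $\kappa(y,\sigma,\phi)$ be a smooth function on $\mathbb D\times I$ which equals $\Lambda y$ for small $y$, where $\Lambda$ is a constant. Set
\[
w:=\kappa/y,\qquad\kappa_0:=\kappa-y\kappa_y-\sigma\kappa_\sigma,\qquad\eta:=\big(\kappa_0+i\kappa_yc(\xi)+\kappa_\sigma\gamma\big)\psi .
\]
If $v^\perp$ denotes the component of $v$ orthogonal to $\xi$, we define
\begin{align*}
p(v)&:=iw\,c(v^\perp)\psi+g(v,\xi)\,\eta,\\
\mathbf p&:=\sum_jc(e_j)p(e_j)=-i(n-1)w\psi+c(\xi)\eta .
\end{align*}
Where $y$ is small, $p(v)=i\Lambda c(v)\psi$ does not depend on $\xi$. Hence $p$ and $\mathbf p$, extended by zero at $\psi=0$, are continuous odd functions of $\psi$ bounded by $C|\psi|$. The modified connection and its Dirac operator are
\[
\widehat\nabla_v\psi:=\nabla_v\psi+\frac{n-1}2p(v)+\frac12c(v)\mathbf p,\qquad
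\widehat D\psi:=\sum_jc(e_j)\widehat\nabla_{e_j}\psi=D\psi-\frac12\mathbf p .
\]

\begin{remark}
For $\kappa=y$ we obtain the imaginary Killing connection $\nabla_v-\frac i2c(v)$. The term $\kappa_\sigma\gamma\psi$ of $\eta$ contributes
\[
-\frac12c(E)c(v)\gamma\psi+\frac{n-3}2g(E,v)\gamma\psi,\qquad E:=\kappa_\sigma\xi,
\]
to $\widehat\nabla_v\psi$. These are exactly the electric terms of the connection in \cite{Ra}.
\end{remark}

The zeroth order term of our formula is
\begin{align*}
\Q(\kappa):={}&2(n-1)w\,(y\kappa_0+\kappa_y)-(n-2)\big(\kappa^2+\kappa_y^2+\kappa_\sigma^2-(y\kappa_y+\sigma\kappa_\sigma)^2\big)\\
&-(n-1)\kappa_\phi^2+\frac{2V(\phi)}{n-1}.
\end{align*}
For fixed $(y,\sigma)\in\mathbb D$ and fixed values of $\phi$ and $\kappa$, it is a concave function of $(\kappa_y,\kappa_\sigma,\kappa_\phi)$.

\begin{theorem}\label{T4}
If \eqref{EC} holds, then every smooth spinor field satisfies
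\[
\dv\Big(\mathcal W+\frac{n-1}2wX\Big)\geq|\widehat\nabla\psi|^2-|\widehat D\psi|^2+\frac{n-1}4\Q(\kappa)N .
\]
\end{theorem}

\begin{proof}
The field $wX$ is smooth in $\psi\neq0$ and homogeneous of degree two, so it is $C^1$. At a zero of $\psi$ the claim reduces to \eqref{SL}. Elsewhere we write $wX=N\kappa\,\xi$. The derivatives of $N\kappa$ with respect to $N$, $|X|$ and $f$ are $\kappa_0$, $\kappa_y$ and $\kappa_\sigma$. Since $\gamma$ and the Clifford multiplication are parallel, we get, with $p_j=p(e_j)$,
\[
\dv(wX)=2\sum_j\<p_j,\nabla_{e_j}\psi\>+N\kappa_\phi\,d\phi(\xi).
\]
This also holds where $X=0$, because $w=\Lambda$ near such points. Expanding the squares gives
\begin{align*}
|\widehat\nabla\psi|^2-|\widehat D\psi|^2={}&|\nabla\psi|^2-|D\psi|^2+(n-1)\sum_j\<p_j,\nabla_{e_j}\psi\>\\
&-\frac{n-1}4\Big(|\mathbf p|^2-(n-1)\sum_j|p_j|^2\Big).
\end{align*}
In a frame with $e_n=\xi$ we find $\sum_j|p_j|^2=(n-1)w^2N+|\eta|^2$, and therefore
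\[
|\mathbf p|^2-(n-1)\sum_j|p_j|^2=2(n-1)w\<ic(\xi)\psi,\eta\>-(n-2)|\eta|^2 .
\]
As $ic(\xi)$ and $\gamma$ anticommute,
\begin{align*}
\<ic(\xi)\psi,\eta\>&=N(y\kappa_0+\kappa_y),\\
|\eta|^2&=N\big(\kappa_0^2+\kappa_y^2+\kappa_\sigma^2+2\kappa_0(y\kappa_y+\sigma\kappa_\sigma)\big)\\
&=N\big(\kappa^2+\kappa_y^2+\kappa_\sigma^2-(y\kappa_y+\sigma\kappa_\sigma)^2\big).
\end{align*}
Finally, \eqref{EC} gives
\[
\frac14R_g+\frac{n-1}2\kappa_\phi\,d\phi(\xi)\geq\frac12V-\frac{(n-1)^2}4\kappa_\phi^2 .
\]
Combining these formulas with \eqref{SL} proves the theorem.
\end{proof}

We integrate over a compact manifold $\Omega$ and use \eqref{bdry}. All the resulting terms are continuous on $H^1$, if the term with $\D$ is read as a pairing between $H^{-1/2}$ and $H^{1/2}$. By density we obtain:

\begin{corollary}\label{C2}
If \eqref{EC} holds and $\Q(\kappa)\geq0$, then every $\psi\in H^1(\Omega)$ satisfies
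\[
\int_\Omega\big(|\widehat\nabla\psi|^2-|\widehat D\psi|^2\big)\leq\oint_{\partial\Omega}\Big(-\<\D\psi,\psi\>-\frac H2N+\frac{n-1}2w\,g(X,\nu)\Big).
\]
\end{corollary}

\section{Proof of the main results}

\subsection{The radial problem}

By \eqref{super} and \eqref{ode}, the function $m=m_\varphi$ of a profile satisfies
\begin{equation}\label{mode}
(n-1)\dot m+\dot\varphi^2m=r^nP^2z^2+r^{n-2}\dot\varphi^2,
\end{equation}
with $z$ as in \eqref{beta}, and it tends to $0$ as $t\to-\infty$. Hence $m=I_1+I_2$, where $I_1\geq0$ and $I_2\geq0$ are the Duhamel integrals of the two terms on the right. In particular
\begin{equation}\label{ubound}
q^2\leq u_*\leq q^2+P^2 .
\end{equation}
The translated profile $\varphi_s:=\varphi(\cdot-s)$ satisfies
\begin{equation}\label{shift}
m_{\varphi_s}(t+s)=e^{ns}I_1(t)+e^{(n-2)s}I_2(t).
\end{equation}
Translating profiles in $t$ and in $\phi$ also shows that $u_*$ is lower semicontinuous.

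\begin{lemma}\label{L1}
Let $u$ solve \eqref{ode} along a function $\varphi\in H^1([t_0,T])$.
\begin{enumerate}
\item[(i)] If $u\leq q^2$ at $t_0$ and $u>q^2$ at $T$, there is a profile $\bar\varphi$ with $\bar\varphi(T)=\varphi(T)$, $u_{\bar\varphi}(T)\geq u(T)$ and $u_{\bar\varphi}\geq q^2$ on $(-\infty,T]$.
\item[(ii)] If $u(t_0)=u_*(t_0,\varphi(t_0))$, then $u(T)\leq u_*(T,\varphi(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{ode} can be written as
\begin{equation}\label{hawk}
\frac d{dt}\big(r^n(u-q^2)\big)=-\frac{r^n}{n-1}\big(u\dot\varphi^2+2V(\varphi)\big).
\end{equation}
In case (i), let $t'$ be the last time at which $u=q^2$. Since $u>q^2$ afterwards, \eqref{hawk} forces $V(\varphi(t'))\leq0$. Let $\bar\varphi$ equal $\varphi(t')$ before $t'$ and $\varphi$ after $t'$. For $t\leq t'$ we have
\[
u_{\bar\varphi}=q^2-\frac{2V(\varphi(t'))}{n(n-1)}\geq q^2 ,
\]
and for $t\geq t'$ we have $u_{\bar\varphi}\geq u$ because \eqref{ode} is linear.

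For (ii), suppose first that $u_*(t_0,\varphi(t_0))$ equals the supremum in its definition. Then it suffices to continue nearly optimal profiles by $\varphi$. Otherwise $u=q^2$ at $t_0$. In that case either $u\leq q^2$ at $T$, or (i) applies.
\end{proof}

We next study profiles near infinity. By the assumptions on $P$, the formula
\[
\chi(\phi):=\phi\,\exp\int_0^\phi\Big(\frac{\Delta P(s)}{(n-1)P'(s)}-\frac1s\Big)ds
\]
defines a $C^1$ diffeomorphism near $0$, with $\chi'(0)=1$ and $(n-1)\chi'P'/P=\Delta\chi$. As long as $\varphi$ is small, it follows that
\begin{equation}\label{chi}
\frac d{dt}\big(r^\Delta\chi(\varphi)\big)=r^\Delta\chi'(\varphi)\,z .
\end{equation}

\begin{lemma}\label{L2}
For every $A>0$ there are $t_1\leq t_2$ and $C$ with the following property. If a profile satisfies $r^\Delta\varphi\to a$ and $\limsup m_\varphi<A$, then $m_\varphi$ is non-decreasing on $[t_1,\infty)$, and its limit $m_\infty$ satisfies
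\[
|\varphi|\leq C\sqrt{m_\infty}\,r^{1-n/2}\ \ (t\geq t_1),\qquad
|r^\Delta\chi(\varphi)-a|\leq C\sqrt{m_\infty}\,r^{\Delta-n/2}\ \ (t\geq t_2).
\]
\end{lemma}

\begin{proof}
Define $t_1$ by $e^{(n-2)t_1}=2A$. For $t\geq t_1$, equation \eqref{mode} shows that $\dot m\geq0$ wherever $m\leq2A$. If $m>A$ at such a time, then $m\geq A$ at all later times, contrary to the assumption. So $m\leq A\leq\frac12r^{n-2}$ on $[t_1,\infty)$. Since $P\geq1$, we get
\[
\int_{t_1}^\infty\Big(r^nz^2+\frac12r^{n-2}\dot\varphi^2\Big)dt\leq(n-1)m_\infty .
\]
The first estimate follows from the Cauchy--Schwarz inequality. It shows that $\varphi$ is small for $t\geq t_2$, with $t_2$ depending only on $A$. The second estimate then follows in the same way from \eqref{chi}, because $2\Delta<n$.
\end{proof}

\begin{lemma}\label{L3}
The function $\En$ is finite and continuous. It is positive for $a\neq0$, and $\En(a)=O(a^2)$ as $a\to0$. Moreover, if $T_k\to\infty$ and $e^{\Delta T_k}\phi_k\to a$, then
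\[
\liminf_{k\to\infty}\ \frac{n-1}2\,e^{nT_k}\big(e^{-2T_k}+P(\phi_k)^2-u_*(T_k,\phi_k)\big)\geq\En(a).
\]
\end{lemma}

\begin{proof}
For small $a$, consider the profile given by $\chi(\varphi)=a\min(1,r^{-\Delta})$. For $t<0$ it is constant and $z=O(a)$. For $t>0$ it has $z=0$ and $\dot\varphi=O(ar^{-\Delta})$. Since $2\Delta>n-2$, equation \eqref{mode} gives $\En(a)=O(a^2)$. By \eqref{shift},
\[
\En(e^{\Delta s}a)\leq\max\big(e^{ns},e^{(n-2)s}\big)\,\En(a)
\]
for all $s$ and $a$. Finiteness and continuity follow. If $\En(a)=0$, then Lemma \ref{L2} at the time $t_2$ gives $a=0$.

For the last claim, the indices with $u_*(T_k,\phi_k)=e^{-2T_k}$ can be ignored, since for them the expression tends to infinity. For the others, choose a profile ending at $(T_k,\phi_k)$ such that $e^{nT_k}\big(u_*(T_k,\phi_k)-u_\varphi(T_k)\big)\to0$. Continue it by solving $z=0$. By \eqref{chi}, its asymptotic coefficient is $a_k=e^{\Delta T_k}\chi(\phi_k)$, which tends to $a$. By \eqref{mode}, $m$ increases by at most $Ce^{(n-2-2\Delta)T_k}$ after $T_k$. Hence $\En(a_k)\leq\frac{n-1}2m_\varphi(T_k)+o(1)$, and we conclude by continuity.
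\end{proof}

The function $\kappa$ is now obtained from $h_*$ by a Legendre transform in $q$.

\begin{proposition}\label{P1}
Let $q_0>0$ and $\varepsilon>0$, and let $I$ be a compact interval. There is a smooth function $\kappa$ on $\mathbb D\times I$, equal to $\Lambda y$ for small $y$, such that
\[
\Q(\kappa)\geq0,\qquad0\leq\kappa\leq h_*(q_0,\phi)+\varepsilon-\sigma q_0 .
\]
\end{proposition}

\begin{proof}
Let $I'$ be a compact interval containing $I$ in its interior, and let $T=-\log q_0$.

\emph{Step 1: smoothing $u_*$.} Lemma \ref{L1}(ii), applied along straight lines of slope $v$, gives
\begin{equation}\label{DP}
\partial_tu_*+v\,\partial_\phi u_*+\Big(n+\frac{v^2}{n-1}\Big)u_*\geq U\qquad\text{for all }v\in\R
\end{equation}
in the sense of distributions. Let $\tilde u(t,\phi)$ be the average of $u_*(t-t',\phi-\phi')$ against a smooth probability density supported in $\{|\phi'|\leq t'\leq\delta\}$. Then $\tilde u\geq q^2$, since only earlier times are involved. For the same reason $\tilde u$ satisfies \eqref{DP} for $\phi\in I'$, with $U$ replaced by $U-o(1)$ as $\delta\to0$, uniformly in $t$ and $v$. Lemma \ref{L1}(ii) along segments of slope at most one, together with \eqref{ubound}, also gives $\tilde u(T,\phi)\leq u_*(T,\phi)+C\delta$ on $I'$.

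Put $u:=(1+\delta)\tilde u+\varepsilon_1$ and regard $h:=\sqrt u$ as a function of $(q,\phi)$. Choose first $\varepsilon_1>0$ and then $\delta\in(0,1)$ small. We can then arrange that, for $\phi\in I'$,
\[
h\geq\sqrt{1+\delta}\,q,\qquad h(q_0,\phi)\leq h_*(q_0,\phi)+\varepsilon/2,
\]
and that $u$ satisfies \eqref{DP} with $U+\varepsilon_1$ in place of $U$. Minimizing over $v$ and using $\partial_tu=-2qhh_q$, we obtain
\begin{equation}\label{HJ}
nh^2-2qhh_q-(n-2)q^2-(n-1)h_\phi^2+\frac{2V}{n-1}\geq\varepsilon_1 .
\end{equation}

\emph{Step 2: the Legendre transform.} For $|\sigma|\leq1+\delta/4$ and $\phi\in I'$, let
\[
k(\sigma,\phi):=\min_{q\geq q_0}\big(h(q,\phi)-\sigma q\big).
\]
As $\sqrt{1+\delta}>1+\delta/4$, the minimum is attained in a fixed compact interval. Hence $k$ is Lipschitz and bounded below by a positive constant. At a point where $k$ is differentiable, a minimizer $q$ satisfies
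\[
k_\sigma=-q,\qquad k_\phi=h_\phi,\qquad h_q\geq\sigma .
\]
The last inequality is an equality unless $q=q_0$. We regard $k$ as a function of $(y,\sigma,\phi)$. Then $k-\sigma k_\sigma=h$, so that
\begin{align*}
\Q(k)&=2(n-1)h(h-\sigma q)-(n-2)(h^2-2\sigma qh+q^2)-(n-1)h_\phi^2+\frac{2V}{n-1}\\
&=nh^2-2qh\sigma-(n-2)q^2-(n-1)h_\phi^2+\frac{2V}{n-1}.
\end{align*}
By \eqref{HJ}, $\Q(k)\geq\varepsilon_1$ almost everywhere.

\emph{Step 3: regularization.} Choose $\Lambda>0$ such that $\Q(\Lambda y)=n\Lambda^2+\frac{2V}{n-1}\geq\varepsilon_1$ on $I'$. The Lipschitz function $\bar\kappa:=\min(\Lambda y,k)$ is defined on a neighbourhood of $\mathbb D\times I$. It equals $\Lambda y$ for $y$ below a positive constant, and $\Q(\bar\kappa)\geq\varepsilon_1$ almost everywhere.

Let $\kappa$ be its convolution with an even mollifier of small radius. Then $\kappa\geq0$ on $\mathbb D\times I$, and $\kappa=\Lambda y$ on a strip $\{y\leq y_0\}$ independent of the radius. On $\{y\geq y_0\}$, the expression $\Q$ is uniformly continuous on bounded sets of its arguments. At points of $\mathbb D\times I$ it is also concave in the first derivatives. Jensen's inequality therefore gives $\Q(\kappa)\geq\varepsilon_1-o(1)$ as the radius tends to zero. Finally $\kappa\leq k+o(1)\leq h(q_0,\phi)-\sigma q_0+o(1)$, so a small radius will do.
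\end{proof}

\subsection{The compact case: proof of Theorem \ref{T3}}

On $\Sigma$ we consider the self-adjoint operator
\[
\B:=\D+\frac{n-1}2\,q\,\gamma ,
\]
which anticommutes with $c(\nu)$. Under the assumption of Theorem \ref{T3} its kernel is non-trivial, after replacing $\gamma$ by $-\gamma$ if necessary. The theorem thus follows from the next proposition by letting $\varepsilon\to0$.

\begin{proposition}\label{P2}
Let $(\Omega,g,\phi)$ be as in Theorem \ref{T3}, and let $q>0$ be such that $\ker\B\neq0$. For every $\varepsilon>0$ there is a non-zero $\psi\in H^{1/2}(\Sigma)$ in the non-negative spectral subspace of $\B$ such that
\[
0\leq2\oint_\Sigma\<\B\psi,\psi\>\leq\oint_\Sigma\Big((n-1)\big(h_*(q,\phi)+\varepsilon\big)-H\Big)|\psi|^2 .
\]
\end{proposition}

\begin{proof}
Take $\kappa$ from Proposition \ref{P1}, with $q_0=q$ and $I\supset\phi(\Omega)$. Let $\mathbf H$ be the space of $H^1$ spinor fields which satisfy $c(\nu)\gamma\psi=\psi$ on $\Sigma_0$ and whose trace on $\Sigma$ lies in the non-negative spectral subspace of $\B$. These are the chirality condition and a generalized Atiyah--Patodi--Singer condition. Both are elliptic, so $D:\mathbf H\to L^2$ is Fredholm and
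\[
\|\psi\|_{H^1}\leq C\big(\|D\psi\|_{L^2}+\|\psi\|_{L^2}\big)\qquad\text{on }\mathbf H;
\]
see \cite[Sections 7 and 8]{BB}. The condition on $\Sigma_0$ is self-adjoint. Since $c(\nu)$ anticommutes with $\B$, the adjoint condition on $\Sigma$ is given by the positive spectral subspace. The two problems have opposite indices, and their domains differ by $\dim\ker\B$ dimensions. Hence $D$ has index $\frac12\dim\ker\B>0$ on $\mathbf H$.

We now solve $\widehat D\psi=0$. Choose an increasing sequence of finite-dimensional subspaces $F_k\subset L^2$ with dense union, each containing a complement of $D\mathbf H$. Let $\pi_k$ be the orthogonal projection onto $F_k$. The space $D^{-1}(F_k)\subset\mathbf H$ has larger dimension than $F_k$, and $\psi\mapsto D\psi-\frac12\pi_k\mathbf p(\psi)$ is a continuous odd map from it to $F_k$. By the Borsuk--Ulam theorem this map has a zero $\psi_k$ with $\|\psi_k\|_{L^2}=1$. As $|\mathbf p(\psi)|\leq C|\psi|$, the sequence $\psi_k$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. Its limit $\psi\in\mathbf H$ is non-zero and satisfies $\widehat D\psi=0$.

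We apply Corollary \ref{C2} to $\psi$. The involution $c(\nu)\gamma$ anticommutes with $\D$ and with $c(\nu)$. So on $\Sigma_0$ the term with $\D$ and the term $g(X,\nu)$ both vanish, and the contribution of $\Sigma_0$ is $-\frac12\oint HN\leq0$. On $\Sigma$ we have
\[
w\,g(X,\nu)\leq\kappa N\leq\big(h_*(q,\phi)+\varepsilon\big)N-q\<\gamma\psi,\psi\>.
\]
It follows that
\[
\int_\Omega|\widehat\nabla\psi|^2+\oint_\Sigma\<\B\psi,\psi\>\leq\frac12\oint_\Sigma\Big((n-1)\big(h_*(q,\phi)+\varepsilon\big)-H\Big)|\psi|^2 .
\]
It remains to see that the trace of $\psi$ on $\Sigma$ is not zero. If it were, we would get $\widehat\nabla\psi=0$, hence $|\nabla\psi|\leq C|\psi|$. The functions $\log(|\psi|+\delta)$ would then be $C$-Lipschitz for every $\delta>0$ and equal to $\log\delta$ on $\Sigma$. Since $\Omega$ is connected, letting $\delta\to0$ would give $\psi=0$.
\end{proof}

\subsection{The asymptotically AdS case: proof of Theorem \ref{T1}}

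We apply Proposition \ref{P2} to the compact region bounded by $\Sigma=S_r$ and $\Sigma_0=\partial M$. Following Bourguignon and Gauduchon \cite{BG}, we identify the spinor bundles of $r^{-2}g|_{S_r}$ and $\check h$. By \eqref{A1}, the operator $r\D$ differs from the corresponding operator $\D_0$ of the unit sphere by an operator of norm $O(r^{-\tau})$ from $H^1$ to $L^2$.

The round sphere carries a Killing spinor with $\gamma\psi=\psi$ and $\D_0\psi=-\frac{n-1}2\psi$. Using it as a test spinor, we see that $r\D$ has an eigenvalue $-\frac{n-1}2+O(r^{-\tau})$ on the subbundle $\{\gamma=1\}$. So there is
\[
q=r^{-1}\big(1+O(r^{-\tau})\big)\qquad\text{with}\qquad\ker\B\neq0 .
\]

Since $q^2-r^{-2}=o(r^{-n})$, assumption \eqref{A2} still holds with $q^2$ in place of $r^{-2}$. Moreover
\[
\sqrt{q^2+P^2}-h_*\geq\frac{q^2+P^2-u_*}{2\sqrt{q^2+P^2}} .
\]
Lemma \ref{L3} and the compactness of $\Sp$ therefore give
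\[
r^n\big((n-1)h_*(q,\phi)-H_r\big)\leq\mu-\En(\alpha)+o(1)
\]
uniformly on $\Sp$. Let $\psi_r$ be the spinor of Proposition \ref{P2} for $\varepsilon=r^{-n-1}$. We normalize it in $L^2$ for the metric $r^{-2}g|_{S_r}$. With integrals taken for this metric,
\begin{equation}\label{final}
0\leq2r^{n-1}\oint\<r\B\psi_r,\psi_r\>\leq\oint\big(\mu-\En(\alpha)+o(1)\big)|\psi_r|^2 .
\end{equation}
In particular $\oint\<r\B\psi_r,\psi_r\>\to0$. Let $\psi_r'$ be the projection of $\psi_r$ onto the eigenspaces of $r\B$ with eigenvalues in $[0,1]$. As $\psi_r$ has no negative spectral component,
\[
\|\psi_r-\psi'_r\|_{L^2}^2+\|r\B\psi_r'\|^2_{L^2}\leq\oint\<r\B\psi_r,\psi_r\>\longrightarrow0 .
\]
The elliptic estimate shows that $\psi_r'$ is bounded in $H^1$. Along a sequence of radii, $\psi_r$ thus converges in $L^2$ to a non-zero element $\psi_\infty$ of the kernel of $\D_0+\frac{n-1}2\gamma$.

The two components of $\psi_\infty$ in the eigenbundles of $\gamma$ are pointwise orthogonal. They are eigenspinors of the round sphere for the eigenvalues $\mp\frac{n-1}2$, hence real Killing spinors. So $|\psi_\infty|$ is constant, and \eqref{final} yields $\int_{\Sp}(\mu-\En(\alpha))\geq0$. \qed

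\subsection{The solitons: proof of Theorem \ref{T2}}

For a profile on $(-\infty,T]$, put
\[
F:=r^nu_\varphi,\qquad\lambda(t):=\exp\Big(-\frac1{n-1}\int_t^T\dot\varphi^2\Big).
\]
Then \eqref{ode} reads $(\lambda F)^\cdot=\lambda r^nU$. Linearizing this equation gives
\begin{equation}\label{var}
\delta F(T)=-\frac2{n-1}\int_{-\infty}^T\lambda\big(F\dot\varphi\,\delta\dot\varphi+r^nV'(\varphi)\,\delta\varphi\big)dt .
\end{equation}
The associated Euler--Lagrange equation is
\begin{equation}\label{EL}
(\lambda F\dot\varphi)^\cdot=\lambda r^nV'(\varphi),
\end{equation}
which is the differential equation in \eqref{KG}.

We first truncate the potential. For $L>L_0$ let $V_L:=V\circ\theta_L$, where $\theta_L$ is smooth and odd, satisfies $0\leq\theta_L'\leq1$, is the identity on $[-L,L]$ and is constant on $[L+1,\infty)$. Then $V_L$ satisfies (H) with the same $L_0$. Lemma \ref{L1}(i) did not use \eqref{super}, so it applies to $V_L$.

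\begin{lemma}\label{L4}
Consider the potential $V_L$, and fix $T$ and $\phi_T\in[-L,L]$. Suppose that the supremum of $u_\varphi(T)$ over the profiles with $\varphi(T)=\phi_T$ exceeds $e^{-2T}$. Then it is attained by a soliton on $(-\infty,T]$ with $u\geq q^2$.
\end{lemma}

\begin{proof}
Let $\varphi_k$ be a maximizing sequence. By Lemma \ref{L1}(i) we may assume that $u_{\varphi_k}\geq q^2$. We may also assume that $|\varphi_k|\leq L+1$, since cutting $\varphi_k$ off at $\pm(L+1)$ preserves $U$ and does not increase $\dot\varphi_k^2$. Integrating \eqref{hawk} gives
\[
r^{n-2}\leq F_k\leq r^{n-2}+Cr^n,\qquad\int_{-\infty}^Tr^{n-2}\dot\varphi_k^2\,dt\leq C .
\]
So, along a subsequence, $\varphi_k$ converges to a profile $\varphi$, locally uniformly and weakly in $H^1_{loc}$. The functions $F_k$ are locally bounded in $W^{1,1}$, so we may assume that they converge almost everywhere. Let $\lambda$ be the weight of $\varphi$. Since $F_k>0$,
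\[
(\lambda F_k)^\cdot\leq\lambda r^nU(t,\varphi_k)-\frac2{n-1}\lambda F_k\,\dot\varphi\,(\dot\varphi_k-\dot\varphi).
\]
The integral of the last term over a compact interval tends to zero. Moreover $\lambda F_k\to0$ as $t\to-\infty$, uniformly in $k$. Hence $r^nu_\varphi\geq\limsup_kF_k$ everywhere. Thus $\varphi$ is a maximizer, and $u_\varphi\geq q^2$.

By \eqref{var}, $\varphi$ solves \eqref{EL} weakly, and so it is smooth. The right-hand side of \eqref{EL} is integrable at $-\infty$, so $\lambda F\dot\varphi$ has a limit there. If this limit were non-zero, we would have $|\dot\varphi|\geq C^{-1}r^{2-n}$ near $-\infty$, which is impossible for a bounded function. As $\lambda$ is non-decreasing, we conclude that
\begin{equation}\label{centre}
|\dot\varphi|\leq\frac{r^n}{nF}\sup|V_L'(\varphi)|\leq\frac{r^2}{n}\sup|V_L'(\varphi)| .
\end{equation}
So $\varphi$ is a soliton.
\end{proof}

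\begin{lemma}\label{L5}
Let $L_1\geq L_0$. A soliton on $(-\infty,T]$ for $V$ or for $V_L$ with $|\varphi(T)|\leq L_1$ satisfies $|\varphi|\leq C(T,L_1)$, where the constant does not depend on $L$.
\end{lemma}

\begin{proof}
We write $V$ for either potential and bound $\varphi$ from above; the lower bound is symmetric. Suppose that $\sup\varphi>L_1$. The supremum is attained at some $t_a\in[-\infty,T)$, where $\lambda F\dot\varphi=0$. Let $t_b>t_a$ be the first time at which $\varphi=L_1$.

If $V'\geq0$ on $[L_0,\infty)$, then \eqref{EL} gives $\dot\varphi\geq0$ on $(t_a,t_b)$, which is absurd. So the second alternative of (H) holds and $V$ is not identically zero on $[L_0,\infty)$. By Gronwall's lemma, $V<0$ there. Put $x:=-r^2V(\varphi)>0$. On $(t_a,t_b)$ we have
\[
0\leq-\lambda F\dot\varphi\leq\int_{t_a}^t\lambda r^{n-2}\,cx,\qquad
\lambda F\geq\int_{t_a}^t\lambda r^{n-2}\Big(n-2+\frac{2x}{n-1}\Big).
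\]
Consequently
\[
|\dot\varphi(t)|\leq\sup_{(t_a,t]}b(x),\qquad b(x):=\frac{cx}{n-2+2x/(n-1)}<\frac2c .
\]
Since $(\log x)^\cdot\geq2-c|\dot\varphi|\geq0$, the function $x$ is non-decreasing. As $b$ is increasing, it follows that $|\dot\varphi|\leq b(x)$, and then
\[
(\log x)^\cdot\geq2-c\,b(x)=\frac{2(n-2)}{n-2+2x/(n-1)} .
\]
Now $x\leq x(t_b)$, which is bounded in terms of $T$ and $L_1$. Hence $x\leq Ce^{(t-t_b)/C}$, and
\[
\sup\varphi-L_1\leq\frac c{n-2}\int_{t_a}^{t_b}x\,dt\leq C .\qedhere
\]
\end{proof}

We can now construct the soliton. For $a=0$ we take $\varphi=0$. In general, let $\varphi_k$ be a minimizing sequence for $\En(a)$, and let $T_k\to\infty$. By Lemma \ref{L2}, $|\varphi_k(T_k)|\leq L_0$ and $u_{\varphi_k}(T_k)>e^{-2T_k}$ for large $k$. Choose $L$ larger than both $\sup|\varphi_k|$ and $C(T_k,L_0)$. On $(-\infty,T_k]$, replace $\varphi_k$ by the maximizer of Lemma \ref{L4}. By Lemma \ref{L5}, this maximizer is a soliton for $V$ itself. The replacement does not increase $m$ after $T_k$, so the new sequence is still minimizing.

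By Lemma \ref{L2}, the new $\varphi_k$ are uniformly bounded on $[t_1,\infty)$. By Lemma \ref{L5} with $T=t_1$, they are uniformly bounded on $\R$. They also satisfy \eqref{centre} and $u\geq q^2$ up to the time $T_k$. A subsequence therefore converges smoothly on compact sets to a soliton $\varphi$ on $\R$. The estimates and the monotonicity in Lemma \ref{L2} pass to the limit. They give $r^\Delta\varphi\to a$ and $\frac{n-1}2m_\infty\leq\En(a)$, and equality holds by the definition of $\En$. Since $H_r=(n-1)\sqrt u$, this soliton is an admissible triple with $\mu=\frac{n-1}2m_\infty=\En(a)$.

It remains to check the boundary condition. For large $t$ we have $u=P^2+O(q^2)$ and $\varphi=O(r^{-\Delta})$. Substituting \eqref{super} into \eqref{KG} gives
\[
\dot z=\Big(-n+(n-1)\frac{P''}{P}\Big)z+O\big(q^2(|\varphi|+|z|)\big).
\]
The coefficient of $z$ tends to $\Delta-n$ exponentially fast in $t$, and $2+\Delta>n-\Delta$. So the limit \eqref{beta} exists. It follows that $r^\Delta\dot\varphi\to-\Delta a$ and, by \eqref{mode}, that $\dot m\to0$.

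Consider the translates $\varphi_s$, for which $\delta\varphi=-\dot\varphi$. By \eqref{var} and \eqref{EL}, we have $\delta F(T)=\frac2{n-1}F\dot\varphi^2(T)$. We compute $\partial_sm_{\varphi_s}(T)$ at $s=0$ from this formula and also from \eqref{shift}. The result is
\[
nI_1+(n-2)I_2-\dot m=-\frac{2r^n}{n-1}\big(P^2z+(u-P^2)\dot\varphi\big)\dot\varphi .
\]
Letting $T\to\infty$, we find
\begin{equation}\label{smarr}
\frac{n-1}2\big(nI_1(\infty)+(n-2)I_2(\infty)\big)=-(n-2\Delta)\Delta\,a\beta .
\end{equation}
Now suppose that $a$ is a minimum point of $\mathcal V$. By \eqref{shift}, the function
\[
s\longmapsto\frac{n-1}2\big(e^{ns}I_1(\infty)+e^{(n-2)s}I_2(\infty)\big)+(n-2\Delta)W(e^{\Delta s}a)
\]
is at least $\mathcal V(e^{\Delta s}a)$, with equality at $s=0$. Its derivative therefore vanishes at $s=0$, and \eqref{smarr} gives $a\big(W'(a)-\beta\big)=0$. This proves the claim if $a\neq0$. If $a=0$, then $\beta=0$, and $W'(0)=0$ because $\En$ vanishes to second order at $0$. This completes the proof of Theorem \ref{T2}, and hence of Corollary \ref{C1}. \qed

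\end{document}
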